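\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\haus}{\operatorname{haus}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Dirichlet--Jordan theorem\\
for set-valued functions of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent\textbf{Abstract.}
Berdysheva, Dyn, Farkhi and Mokhov proved that the metric Fourier approximants
of a set-valued function of bounded variation converge in the Hausdorff metric.
The limit is the value of the function at a point of continuity, and the set of
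midpoints of the one-sided limits of its metric selections at a jump. We give a
short, self-contained proof. One summation by parts along a metric chain bounds
the error by the integral of the errors for unit step functions against the
variation measure of the multifunction. Only a step function then remains to be
estimated. We recover the pointwise convergence, the uniform convergence and the
error bound, the last with constants independent of the dimension and the norm.

\medskip
\noindent\textbf{Mathematics Subject Classification 2020:}
26E25, 28B20, 26A45, 42A20, 54C65
\par}

\section{Introduction}

Set-valued functions (SVFs, multifunctions) with non-convex values arise in
control theory, optimization and geometric modeling. The classical set operations
are poorly suited to approximating them. The Aumann integral \cite{Aumann} is
always convex, and Vitale \cite{Vitale} showed that Bernstein polynomials formed
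with Minkowski sums approximate the convex hulls of the values.

Artstein \cite{Artstein} avoided this effect by joining points of one set to
their nearest points in the next. From this idea Dyn, Farkhi and Mokhov developed
metric chains, metric selections and the metric integral, see \cite{DFM}.
Berdysheva, Dyn, Farkhi and Mokhov \cite{BDFM} then defined metric Fourier
approximants and proved for them an analogue of the Dirichlet--Jordan theorem.
Their proof has two main parts. First, one-sided quasi-moduli of continuity are
transferred from the multifunction to its chain functions, and from these to its
metric selections. Second, the classical theorem is reproved uniformly on classes
of real functions defined by such moduli, and is applied to the coordinates of
the periodized selections.

Two later papers by the same authors continue this work. In \cite{BDFM2} the
method is extended to other integral operators, with convergence obtained for
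kernels bounded in $L^1$, which excludes the Dirichlet kernels. In \cite{BDFM3}
the limit set is identified under additional hypotheses. We know of no other
proof of the theorem of \cite{BDFM}.

Here we prove the main results of \cite{BDFM} (Proposition~6.17 and Theorems~6.18
and~6.19 there) without either of the two parts above. A chain function is a
finite sum of steps, and the height of each step is at most the corresponding
increment of the variation function $v$ of the multifunction. So the error of a
linear method on a chain function is at most a Riemann--Stieltjes sum with
respect to $v$. In the limit this gives one bound for all metric selections. We
use no result of \cite{BDFM} and no convergence theorem for Fourier series.

For real functions, bounding the Fourier error by a Stieltjes integral of the
integrated Dirichlet kernel is a known device; see Bojani\'c \cite{Bojanic} and
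especially Montgomery and Vaughan \cite[Appendix~D.1]{MV}. Our contribution is to
apply it to metric chains (Lemma~\ref{key} and Theorem~\ref{transfer}). The other
lemmas are known. We prove them, by essentially the known arguments, so that the
whole proof can be checked here.

Section~2 fixes the notation. Section~3 treats metric selections and contains the
summation by parts. Section~4 turns it into an error bound for weighted metric
integrals. In Section~5 we estimate the Fourier sums of a step and deduce the main
results. Section~6 compares the error bound with that of \cite{BDFM} and shows
that the limit set is compact.

\section{Preliminaries}

Fix any norm $|\cdot|$ on $\R^d$, and write $\mathrm K(\R^d)$ for the family of
non-empty compact subsets of $\R^d$. For non-empty bounded sets put
\[
\haus(A,B)=\max\Big\{\sup_{p\in A}\dist(p,B),\ \sup_{q\in B}\dist(q,A)\Big\}.
\]
We call $(p,q)\in A\times B$ a \emph{metric pair} if $|p-q|=\dist(p,B)$ or
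$|p-q|=\dist(q,A)$. In either case $|p-q|\le\haus(A,B)$.

Let $F:[a,b]\to\mathrm K(\R^d)$. For a partition $\chi=\{a=x_0<\dots<x_m=b\}$ put
\[
|\chi|=\max_i\,(x_i-x_{i-1}),\qquad
V(F,\chi)=\sum_{i=1}^m\haus\big(F(x_{i-1}),F(x_i)\big),\qquad
V=\sup_\chi V(F,\chi).
\]
The class $\mathcal F[a,b]$ consists of those $F$ for which $V<\infty$ and the
graph $\{(t,y):y\in F(t)\}$ is compact. Throughout, $F$ belongs to this class, and
$\|F\|_\infty=\max\{|y|:y\in F(t),\ t\in[a,b]\}$.

Let $v(t)$ be the variation of $F$ on $[a,t]$, extended by $0$ for $t<a$ and by
$V$ for $t>b$. It is non-decreasing, and $\haus(F(u),F(t))\le v(t)-v(u)$ for
$a\le u\le t\le b$. Its Stieltjes measure $\mu$ is carried by $[a,b]$, has total
mass $V$, and satisfies $\mu((u,t))=v(t-0)-v(u+0)$ for $u<t$.

Besides dominated convergence and the second mean value theorem, we use two
textbook facts.
\begin{itemize}
\item \emph{Helly's selection principle.} A sequence of functions $[a,b]\to\R^d$
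with uniformly bounded values and variations has a pointwise convergent
subsequence.
\item \emph{Convergence of Riemann--Stieltjes sums.} If $\varphi$ is continuous on
$[a,b]$, then $\sum_{i=1}^m\varphi(x_i)\big(v(x_i)-v(x_{i-1})\big)\to
\int\varphi\,d\mu$ as $|\chi|\to0$.
\end{itemize}

The following classical lemma is needed only at points of continuity.

\begin{lemma}\label{vcont}
If $F$ is continuous at $x\in(a,b)$, then so is $v$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, take a partition containing $x$ with
$V(F,\chi)>V-\varepsilon$. Insert any point $t$ lying between $x$ and an adjacent
node; this does not decrease $V(F,\chi)$. For the new partition, the non-negative
numbers $v(x_i)-v(x_{i-1})-\haus(F(x_{i-1}),F(x_i))$ have sum less than
$\varepsilon$. Hence $|v(t)-v(x)|\le\haus(F(t),F(x))+\varepsilon$. Let $t\to x$,
then $\varepsilon\to0$.
\end{proof}

\section{Chain functions and metric selections}

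We recall the definitions of \cite{DFM}. A \emph{metric chain} of $F$ on $\chi$ is
a tuple $(y_0,\dots,y_m)$ in which each $(y_{i-1},y_i)$ is a metric pair of
$F(x_{i-1})$ and $F(x_i)$. Its \emph{chain function} $c$ equals $y_i$ on
$[x_i,x_{i+1})$ and $y_m$ at $b$. Thus
\begin{equation}\label{chain}
c=y_0+\sum_{i=1}^m(y_i-y_{i-1})\,\mathbf 1_{[x_i,b]},
\qquad |y_i-y_{i-1}|\le v(x_i)-v(x_{i-1}).
\end{equation}
A \emph{metric selection} is a function $s$ with $s(t)\in F(t)$ for all $t$ that
is the pointwise limit of chain functions $c_j$ on partitions with
$|\chi_j|\to0$. The set of metric selections is denoted by $\mathcal S(F)$.

Chain functions are bounded by $\|F\|_\infty$ and, by \eqref{chain}, have
variation at most $V$. Both bounds pass to pointwise limits. So every
$s\in\mathcal S(F)$ has one-sided limits, and for $x\in(a,b)$ we can define
\[
s^*(x)=\tfrac12\big(s(x-0)+s(x+0)\big),\qquad
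A_F(x)=\{s^*(x):s\in\mathcal S(F)\}.
\]

\begin{lemma}[cf.\ \cite{DFM,BDFM}]\label{basic}
\leavevmode
\begin{enumerate}
\item[(i)] Every sequence of chain functions with $|\chi_j|\to0$ has a subsequence
converging pointwise to a metric selection.
\item[(ii)] $F(x)=\{s(x):s\in\mathcal S(F)\}$ for all $x\in[a,b]$.
\item[(iii)] If $F$ is continuous at $x\in(a,b)$, then $A_F(x)=F(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Helly's principle a subsequence converges pointwise to some $s$. If $t_j$
is the last node of $\chi_j$ not exceeding $t$, then $c_j(t)\in F(t_j)$ and
$t_j\to t$. The graph is closed, so $s(t)\in F(t)$.

(ii) Let $y\in F(x)$, and take partitions containing $x$ with $|\chi_j|\to0$.
Starting from $y$, choose successive nearest points to the right and to the left.
This gives chain functions with $c_j(x)=y$, and (i) gives $s$ with $s(x)=y$.

(iii) If $|t-x|\le\eta$ and $|\chi|\le\eta$, then $c(t)$ and $c(x)$ are values of
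the chain at nodes in $[x-2\eta,x+\eta]$. By \eqref{chain},
$|c(t)-c(x)|\le v(x+\eta)-v(x-2\eta)$. This bound passes to each
$s\in\mathcal S(F)$, and it tends to $0$ with $\eta$ by Lemma~\ref{vcont}. Hence
$s^*(x)=s(x)$, and (ii) applies.
\end{proof}

The next lemma is the central step. Its right-hand side does not depend on $s$.

\begin{lemma}\label{key}
Let $g:[a,b]\to\R$ be integrable with $\int_a^b g(t)\,dt=0$, and put
$G(u)=\int_u^b g(t)\,dt$. Then
\[
\Big|\int_a^b g(t)s(t)\,dt\Big|\le\int|G|\,d\mu
\qquad\text{for all } s\in\mathcal S(F).
\]
\end{lemma}

\begin{proof}
For a chain function $c$, \eqref{chain} gives
\[
\Big|\int_a^b g(t)c(t)\,dt\Big|
=\Big|\sum_{i=1}^m G(x_i)(y_i-y_{i-1})\Big|
\le\sum_{i=1}^m|G(x_i)|\big(v(x_i)-v(x_{i-1})\big).
\]
Apply this to $c_j\to s$ with $|\chi_j|\to0$. The left side converges by dominated
convergence. The right side is a Riemann--Stieltjes sum of the continuous function
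$|G|$, so it tends to $\int|G|\,d\mu$.
\end{proof}

\section{An error bound for the weighted metric integral}

\begin{defin}[\cite{BDFM}]
For $k:[a,b]\to\R$, the weighted metric integral
$(\mathcal M_k)\int_a^b k(t)F(t)\,dt$ is the set of all limits of sums
\begin{equation}\label{sums}
\sum_{i=0}^{m-1}(x_{i+1}-x_i)\,k(x_i)\,y_i
\end{equation}
along sequences of partitions with $|\chi|\to0$, where $(y_0,\dots,y_m)$ is any
metric chain of $F$ on $\chi$.
\end{defin}

In \cite{BDFM} the chain ends at $y_{m-1}$. This gives the same sums, since a
nearest point $y_m\in F(b)$ can always be appended. We need only continuous
weights, for which the representation in \cite[Theorem~5.7]{BDFM} is immediate.

\begin{lemma}\label{repr}
If $k$ is continuous, then
\[
(\mathcal M_k)\int_a^b k(t)F(t)\,dt
=\Big\{\int_a^b k(t)s(t)\,dt:\ s\in\mathcal S(F)\Big\}.
\]
\end{lemma}

\begin{proof}
The sum \eqref{sums} differs from $\int_a^b k(t)c(t)\,dt$ by at most
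$(b-a)\|F\|_\infty\max_{|t-u|\le|\chi|}|k(t)-k(u)|$, which tends to $0$ with
$|\chi|$. So the left side is the set of limits of $\int_a^b k(t)c_j(t)\,dt$ with
$|\chi_j|\to0$. By Lemma~\ref{basic}(i) and dominated convergence, this is the
right side.
\end{proof}

Let $H(z)=\frac12(1+\sgn z)$ be the unit step, so that $H(0)=\frac12$. The function
$e(u)$ below is the error at $x$ that the kernel $k$ makes on the step
$t\mapsto H(t-u)$.

\begin{theorem}\label{transfer}
Let $k$ be continuous with $\int_a^b k(t)\,dt=1$, let $x\in(a,b)$, and put
$e(u)=\int_u^b k(t)\,dt-H(x-u)$. Then
\begin{equation}\label{main}
\haus\Big((\mathcal M_k)\int_a^b k(t)F(t)\,dt,\ A_F(x)\Big)
\le\sup_{s\in\mathcal S(F)}\Big|\int_a^b k(t)s(t)\,dt-s^*(x)\Big|
\le\int|e|\,d\mu .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{repr} both sets are parametrized by $s\in\mathcal S(F)$, which gives
the first inequality. For the second, fix $s$ and apply Lemma~\ref{key} to
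$g_h=k-\frac1{2h}\mathbf 1_{[x-h,x+h]}$ with small $h>0$. As $h\to0$,
\[
\int_a^b g_h(t)s(t)\,dt\to\int_a^b k(t)s(t)\,dt-s^*(x),
\qquad
\int_u^b g_h(t)\,dt\to e(u)\quad\text{for every } u\in[a,b],
\]
including $u=x$. The last integrals are bounded by $1+\int_a^b|k(t)|\,dt$, so
dominated convergence with respect to $\mu$ completes the proof.
\end{proof}

\section{Convergence of the metric Fourier approximants}

From now on $[a,b]=[-\pi,\pi]$, $n\ge0$ and $N=n+\frac12$. The Dirichlet kernel
\[
D_n(t)=\frac12+\sum_{l=1}^n\cos lt=\frac{\sin Nt}{2\sin(t/2)}
\]
is even and $2\pi$-periodic, with $|D_n|\le N$ and $\int_0^\pi D_n(t)\,dt=\pi/2$.

\subsection{The Fourier sums of a unit step}

The following estimate is classical, cf.\ \cite[Appendix~D.1]{MV}.

\begin{lemma}\label{step}
Let $|x|<\pi$ and $0<\delta\le\pi-|x|$. For $u\in[-\pi,\pi]$ put
$e_n(u)=\frac1\pi\int_u^\pi D_n(x-t)\,dt-H(x-u)$. Then
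\[
|e_n(u)|\le\frac{2}{N\delta}+\frac12\,\mathbf 1_{\{0<|u-x|<\delta\}} .
\]
\end{lemma}

\begin{proof}
Put $R(\theta)=\frac1\pi\int_\theta^\pi D_n(t)\,dt$. Let $0<\theta\le\pi$. Since
$1/\sin(t/2)$ is positive and decreasing on $[\theta,\pi]$, the second mean value
theorem gives $\xi\in[\theta,\pi]$ with
\[
|R(\theta)|=\frac{1}{2\pi\sin(\theta/2)}\Big|\int_\theta^\xi\sin Nt\,dt\Big|
\le\frac1{\pi N\sin(\theta/2)}\le\frac1{N\theta}.
\]
This is at most $\frac12$ if $N\theta\ge2$. If $N\theta<2$, then $0\le D_n\le N$ on
$[0,\theta]$, so $\frac12=R(0)\ge R(\theta)\ge\frac12-\frac2\pi>-\frac12$. As
$R(2\pi-\theta)=-R(\theta)$, we conclude that
\begin{equation}\label{R}
|R|\le\frac12\ \text{ on }[0,2\pi],\qquad
|R|\le\frac1{N\delta}\ \text{ on }[\delta,2\pi-\delta].
\end{equation}
Since $D_n$ is even,
$\frac1\pi\int_0^zD_n(t)\,dt=\sgn(z)\big(\frac12-R(|z|)\big)$. Subtracting the
values at $z=\pi-x$ and $z=u-x$ gives
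\[
e_n(u)=\sgn(u-x)\,R(|u-x|)-R(\pi-x).
\]
Here $\pi-x\in[\delta,2\pi-\delta]$ and $|u-x|\le2\pi-\delta$, and the first term
vanishes at $u=x$. The claim follows from \eqref{R}.
\end{proof}

\subsection{Passage to SVFs}

\begin{defin}[\cite{BDFM}]
The $n$-th metric Fourier approximant of $F\in\mathcal F[-\pi,\pi]$ is
\[
\mathscr S_nF(x)=(\mathcal M_k)\int_{-\pi}^\pi k(t)F(t)\,dt,
\qquad\text{where } k(t)=\frac1\pi D_n(x-t).
\]
\end{defin}

\begin{propos}\label{rate}
Let $F\in\mathcal F[-\pi,\pi]$, $|x|<\pi$, $0<\delta\le\pi-|x|$ and $n\ge0$. Then
\begin{equation}\label{bound}
\haus\big(\mathscr S_nF(x),A_F(x)\big)\le\frac{4V}{(2n+1)\delta}
+\frac{v(x-0)-v(x-\delta)}2+\frac{v(x+\delta)-v(x+0)}2 .
\end{equation}
\end{propos}

\begin{proof}
The weight $\frac1\pi D_n(x-\cdot)$ is continuous and has integral $1$. Apply
Theorem~\ref{transfer}, and integrate the bound of Lemma~\ref{step} with respect
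to $\mu$.
\end{proof}

The two main theorems of \cite{BDFM} now follow.

\begin{theorem}\label{jump}
For $F\in\mathcal F[-\pi,\pi]$ and every $x\in(-\pi,\pi)$,
\[
\lim_{n\to\infty}\haus\big(\mathscr S_nF(x),A_F(x)\big)=0 .
\]
\end{theorem}

\begin{proof}
In \eqref{bound} let $n\to\infty$, and then $\delta\to0$.
\end{proof}

\begin{theorem}\label{cont}
If $F\in\mathcal F[-\pi,\pi]$ is continuous at $x\in(-\pi,\pi)$, then
\[
\lim_{n\to\infty}\haus\big(\mathscr S_nF(x),F(x)\big)=0 .
\]
The convergence is uniform on every compact set $I\subset(-\pi,\pi)$ consisting of
points of continuity of $F$, in particular on every such closed interval.
\end{theorem}

\begin{proof}
It suffices to prove the second statement, since $I=\{x\}$ is allowed. By
Lemma~\ref{basic}(iii) and \eqref{bound}, for $0<\delta\le\pi-\max_{x\in I}|x|$,
\[
\limsup_{n\to\infty}\ \sup_{x\in I}\,\haus\big(\mathscr S_nF(x),F(x)\big)
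\le\frac12\sup_{x\in I}\big(v(x+\delta)-v(x-\delta)\big).
\]
The right side tends to $0$ with $\delta$. Otherwise there would be
$\delta_j\to0$ and, by compactness, $z_j\to z\in I$ with
$v(z_j+\delta_j)-v(z_j-\delta_j)$ bounded away from $0$. This is impossible, since
$v$ is continuous at $z$ by Lemma~\ref{vcont}.
\end{proof}

\section{On the error bound and the limit set}

The proof is complete. Two remarks show that the accompanying assertions of
\cite{BDFM} are also recovered.

\begin{remark}
The bound in \cite[Proposition~6.17]{BDFM}, for $n\ge1$ and
$0<\delta\le\delta_0(x)$, is
\[
K\Big[\frac Vn\Big(1+6\cot\frac\delta2\Big)+\omega(\delta)\Big],\qquad
\omega(\delta)=\max\big\{v(x-0)-v(x-2\delta),\ v(x+\delta)-v(x+0)\big\},
\]
where $K$ depends on the norm of $\R^d$. The last two terms of \eqref{bound} add
up to at most $\omega(\delta)$. Also $2/\delta\le1+6\cot(\delta/2)$ on $(0,\pi]$:
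this is clear for $\delta\ge2$, and for $\delta<2$ we have
$\cot(\delta/2)\ge(2\cos1)/\delta\ge1/\delta$. So \eqref{bound} implies that
estimate with $K=1$ and $\delta_0(x)=\pi-|x|$, for every $d$ and every norm.
\end{remark}

\begin{remark}
The sets $\mathscr S_nF(x)$ and $A_F(x)$ are compact. Indeed, given
$s_j\in\mathcal S(F)$, choose chain functions with $|\chi_j|<1/j$ and
$\|c_j-s_j\|_{L^1}<1/j$. By Lemma~\ref{basic}(i) and dominated convergence, a
subsequence of $(s_j)$ converges in $L^1$ to a metric selection. Thus
$\mathcal S(F)$ is compact for the $L^1$ distance. The maps
$s\mapsto\frac1\pi\int_{-\pi}^\pi D_n(x-t)s(t)\,dt$ are continuous for this
distance. By \eqref{main} and Lemma~\ref{step} they converge uniformly on
$\mathcal S(F)$ to $s\mapsto s^*(x)$, which is therefore continuous too. The sets
in question are the images of $\mathcal S(F)$ under these maps.
\end{remark}

\end{document}
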